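\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\Fl}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\kb}{\overline{k}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A short computation of the cohomology of period domains over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A period domain over a finite field is the semistable locus in a variety of
filtrations. Orlik determined its $\ell$-adic cohomology with compact support.
We give a short proof of his theorems for $GL(V)$, in their full generality.
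The two acyclicity statements behind the computation both follow from one
elementary observation about chains of subspaces. No homotopy theory, theory of
buildings or geometric invariant theory is needed.
\end{abstract}

\centerline{\large\bf Introduction}

\bigskip
Period domains over finite fields are Rapoport's analogues \cite{R} of
Griffiths' spaces of Hodge structures; a systematic account is given in
\cite{DOR}. Let $V$ be a vector space of dimension $d$ over $k=\mathbb F_q$, and
let $G=GL(V)$. Filtrations of $V\otimes_k\kb$ in which each real number $y$
occurs as a jump with a prescribed multiplicity $g(y)$ form a flag variety
$\Fl_g$. After translating the jumps we may assume that $\sum yg(y)=0$. The
period domain $\Fl_g^{ss}$ then consists of the filtrations for which no
$k$-rational subspace has positive degree.

The basic example is Drinfeld's space, obtained by deleting the rational
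hyperplanes from $\mathbb P^{d-1}$. The cohomology of its $p$-adic version is
due to Schneider and Stuhler \cite{SS}. For general $g$, Kottwitz and Rapoport
found the equivariant Euler characteristic and conjectured a formula for the
individual groups, which Orlik proved in \cite{O1}. To state it, let
$\mu\in\mathbb R^d$ list the jumps in decreasing order, with multiplicities. Let
$W^\mu\subset S_d$ be the set of shortest representatives of the cosets in
$S_d/\mathrm{Stab}(\mu)$. Put $\Delta_w=\{i;\ (w\mu)_1+\dots+(w\mu)_i>0\}$, and
let $v^G_{P_w}$ be the generalized Steinberg representation attached to flags
whose set of dimensions is $\Delta_w$.

\bigskip
\noindent{\bf Theorem} (Orlik){\bf :}\quad
$\displaystyle H^*_c(\Fl_g^{ss},\Ql)\cong\bigoplus_{w\in W^\mu}
v^G_{P_w}(-l(w))[-2l(w)-\#\Delta_w].$

\bigskip
We prove this together with the two more general main results of \cite{O1}.
These concern a family of open sets $\Fl_g(\B')\supseteq\Fl_g^{ss}$ and their
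complements.

The proof in \cite{O1} resolves the constant sheaf on the unstable locus by a
``fundamental complex''. It has two substantial inputs. First, the
destabilizing subspaces of an unstable filtration span a contractible part of
the Tits building. This is deduced from a criterion of Quillen \cite{Q}. Second,
the type-selected parts of the building have reduced cohomology only in the top
degree. This extension of the Solomon--Tits theorem is quoted from Lehrer and
Bj\"orner (\cite{Bj}, \cite[Satz 7.3]{O1}). In addition, the proof establishes
closure relations for strata indexed by double cosets, and it reaches the open
set by a mapping cone argument. The later proof for reductive groups \cite{O2}
obtains the first input from geometric invariant theory, following an idea of
Totaro, and again relies on Lehrer and Bj\"orner for the second. The same plan
is used over $p$-adic fields (cf.\ \cite{CDHN}).

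Our simplification is that both inputs come from a single step. Fix a subspace
$M$, and sort chains of subspaces by their first member not contained in $M$.
Taking for $M$ a subspace of maximal degree gives the first input, in the
cohomological form that is needed. Taking for $M$ a hyperplane gives the second.
Each deduction is a few lines long. We also place the complex on the whole flag
variety, by admitting the empty chain. It then computes $H_c^*$ directly, and
the cohomology of each of its summands is a quotient of $H^*(\Fl_g)$. The double
cosets, the Bruhat order and the mapping cone do not appear.

The fundamental complex itself, its examination stalk by stalk, and the use of
Bruhat cells and Tate twists to evaluate it are Orlik's ideas, and we keep them.
Singling out a subspace of maximal degree goes back to Harder and Narasimhan
\cite{HN}. The sorting lemma is an elementary relative of the poset fibre
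theorems of \cite{Q} and \cite{BWW}. Its second application is close in spirit
to Quillen's inductive proof of the Solomon--Tits theorem (cf.\ \cite[\S3]{K}).
None of these results is assumed here. Besides the general formalism of
$\ell$-adic cohomology we use only three standard facts, listed at the start of
\S5.

In \S1 we define the varieties, and in \S2 we state the results. The sorting
lemma and its two applications make up \S3. The complex is constructed in \S4
and evaluated in \S5.

\section{The subvarieties $\Fl_g(\B')$ and $Y(\B')$}

By a subspace we always mean a $k$-subspace, and by a point a $\kb$-valued
point. Fix a function $g:\mathbb R\to\mathbb Z_{\ge0}$ with support
$y_1>\dots>y_r$, such that $\sum g(y)=d\ge1$ and $\sum yg(y)=0$. Let $X=\Fl_g$
be the projective $k$-variety of flags
$$x=(0=F_0\subset F_1\subset\dots\subset F_r=V_{\kb}),\qquad
\dim F_a/F_{a-1}=g(y_a).$$
The {\it type} of a subspace $U\subseteq V$ at $x$ is the function $h_{x,U}$
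with value $\dim(U_{\kb}\cap F_a)-\dim(U_{\kb}\cap F_{a-1})$ at $y_a$ and value
zero elsewhere. Put $\deg h=\sum yh(y)$ and $\deg_xU=\deg h_{x,U}$. Summation by
parts gives
\begin{equation}\label{deg}
\deg_xU=y_r\dim U+\sum_{a<r}(y_a-y_{a+1})\dim(U_{\kb}\cap F_a).
\end{equation}
A real function $f$ on the subspaces of $V$ is called {\it supermodular} if
$$f(U+M)+f(U\cap M)\ge f(U)+f(M)\qquad\text{for all }U,M.$$

\begin{Lemma}\label{degree}
a) For each $U$ and each $t\in\mathbb R$, the set $\{x;\ \deg_xU>t\}$ is closed
in $X$ and defined over $k$.

\noindent b) For each $x$, the function $\deg_x$ is supermodular.
\end{Lemma}

\proof The coefficients $y_a-y_{a+1}$ in (\ref{deg}) are positive. Hence the set
in a) is a finite union of finite intersections of the $k$-closed sets
$\{x;\ \dim(U_{\kb}\cap F_a)\ge n\}$. For b), the function $\dim$ satisfies the
required inequality with equality. The function
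$U\mapsto\dim(U_{\kb}\cap F_a)$ satisfies it because $(U+M)_{\kb}\cap F_a$
contains $(U_{\kb}\cap F_a)+(M_{\kb}\cap F_a)$. \qed

As in \cite[\S2]{O1}, let $\B$ be the finite set of functions
$h:\mathbb R\to\mathbb Z_{\ge0}$ with $h\le g$ and $h\ne0,g$, and let
$\B^{ss}=\{h\in\B;\ \deg h>0\}$. A subset $\B'\subseteq\B$ is {\it closed} if
$h\in\B'$, $h'\in\B$ and $\deg h'\ge\deg h$ imply $h'\in\B'$. We fix a closed
subset $\B'\subseteq\B^{ss}$ and put
$$Y(\B')=\{x;\ h_{x,U}\in\B'\text{ for some }U\},\qquad
\Fl_g(\B')=X\setminus Y(\B').$$
Let $t$ be the largest of the numbers $0$ and $\deg h$, $h\in\B\setminus\B'$.
Then $\B'=\{h\in\B;\ \deg h>t\}$, and therefore
\begin{equation}\label{union}
Y(\B')=\bigcup_{0\ne U\ne V}Y_U,\qquad\text{where } Y_U=\{x;\ \deg_xU>t\}.
\end{equation}
So $Y(\B')$ is closed and $\Fl_g(\B')$ is open. Both are defined over $k$ and
stable under $G(k)$. For $\B'=\B^{ss}$ we have $t=0$ and
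$\Fl_g(\B')=\Fl_g^{ss}$.

\section{The statement of the main results}

Let $\ell$ be a prime not dividing $q$, and let $\Gamma=\mathrm{Gal}(\kb/k)$.
Cohomology is taken after base change to $\kb$, with coefficients in $\Ql$. The
symbol $(m)$ denotes a Tate twist, and $[-n]$ places a module in degree $n$.

Choose a basis $e_1,\dots,e_d$ of $V$ and put
$V_i=\langle e_1,\dots,e_i\rangle$. For $J\subseteq\{1,\dots,d-1\}$ let
$P(J)\subseteq G$ be the stabilizer of the flag $(V_i)_{i\in J}$. Let
$B=P(\{1,\dots,d-1\})$. For $P=P(J)$ we write $i^G_P$ for the space of
$\Ql$-valued functions on $G(k)/P(k)$, and we put
$$v^G_P=i^G_P\Big/\sum_{Q\supsetneq P}i^G_Q.$$
Here $Q$ runs through the larger parabolic subgroups, that is, through the
$P(J')$ with $J'\subsetneq J$.

Let $\mu=(\mu_1\ge\dots\ge\mu_d)$ contain each $y$ exactly $g(y)$ times. The
group $S_d$, with length function $l$, acts by $(w\mu)_i=\mu_{w^{-1}(i)}$. Let
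$W^\mu$ be as in the introduction. For $w\in W^\mu$ put
$$\Delta_w=\{i\in\{1,\dots,d-1\};\ (w\mu)_1+\dots+(w\mu)_i>t\},\qquad
P_w=P(\Delta_w).$$
In the notation of \cite[\S4]{O1} one has $I_w=\{s_i;\ i\notin\Delta_w\}$ and
$P_{I_w}=P_w$. The following statements are Satz 4.2 and Satz 4.1 of that paper.
The theorem in the introduction is the case $t=0$ of the first.

\begin{Theorem}\label{open}
There is an isomorphism of graded $G(k)\times\Gamma$-modules
$$H^*_c(\Fl_g(\B'))\cong\bigoplus_{w\in W^\mu}
v^G_{P_w}(-l(w))[-2l(w)-\#\Delta_w].$$
\end{Theorem}

\begin{Theorem}\label{closed}
There is an isomorphism of graded $G(k)\times\Gamma$-modules
\begin{align*}
H^*(Y(\B'))\cong{}&\bigoplus_{\substack{w\in W^\mu\\ \#\Delta_w=1}}
i^G_{P_w}(-l(w))[-2l(w)]\\
&\oplus\bigoplus_{\substack{w\in W^\mu\\ \#\Delta_w>1}}
\Big(i^G_G\oplus v^G_{P_w}[1-\#\Delta_w]\Big)(-l(w))[-2l(w)].
\end{align*}
\end{Theorem}

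The vanishing theorem noticed by Rapoport (\cite[Korollar 4.5]{O1}) follows
quickly.

\begin{Corollary}
If $\mu\ne0$, then $H^n_c(\Fl_g^{ss})=0$ for $n<d-1$, and
$H^{d-1}_c(\Fl_g^{ss})\cong v^G_B$.
\end{Corollary}

\proof We have $\mu_1+\dots+\mu_i>0$ for $0<i<d$. If the transposition $(i,i+1)$
is absent from a reduced word for $w$, then $w$ preserves $\{1,\dots,i\}$, so
$i\in\Delta_w$. Hence $2l(w)+\#\Delta_w\ge d-1+l(w)$. Only $w=1$ contributes in
degrees $\le d-1$, and its contribution is $v^G_B[1-d]$. \qed

\section{Chains of subspaces}

Let $R$ be a set of subspaces of $V$. For $p\ge0$ let $C^p(R)$ be the space of
$\Ql$-valued functions on the chains $U_1\subsetneq\dots\subsetneq U_p$ in $R$.
The empty chain is included, so $C^0(R)=\Ql$ even if $R=\emptyset$. We obtain a
complex $C(R)$ with differential
\begin{equation}\label{delta}
(\delta\varphi)(U_1,\dots,U_{p+1})=\sum_{i=1}^{p+1}(-1)^{i-1}
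\varphi(U_1,\dots,\widehat{U_i},\dots,U_{p+1}).
\end{equation}
{\it If $R$ has a largest element $N$, then $C(R)$ is acyclic.} Indeed, it is
then the tensor product of $C(R\setminus\{N\})$ with
$C(\{N\})=(\Ql\xrightarrow{\rm id}\Ql)$.

We write $R_{\subseteq N}$ for the set of members of $R$ contained in $N$, and
$R_{\supsetneq N}$ for the set of those properly containing $N$.

\begin{Lemma}\label{sort}
Let $M\subseteq V$ be any subspace. Then $C(R)$ has a finite filtration by
subcomplexes whose associated graded complex is
$$C(R_{\subseteq M})\ \oplus\bigoplus_{U\in R,\ U\not\subseteq M}
C(R_{\subseteq U\cap M})\otimes\Ql[-1]\otimes C(R_{\supsetneq U}).$$
\end{Lemma}

\proof The {\it pivot} of a chain is its smallest member not contained in $M$,
if there is one. Let $C_m$ consist of the functions supported on chains with a
pivot of dimension $\le m$. Inserting a member into a chain with a pivot either
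keeps the pivot or makes it smaller. Hence
$$0=C_0\subseteq C_1\subseteq\dots\subseteq C_d\subseteq C(R)$$
are subcomplexes, and $C_m/C_{m-1}$ is a direct sum of complexes indexed by the
pivots $U$ of dimension $m$. A chain with pivot $U$ consists of an arbitrary
chain in $R_{\subseteq U\cap M}$, then $U$, then an arbitrary chain in
$R_{\supsetneq U}$. On the summand indexed by $U$, the term of (\ref{delta})
that deletes $U$ vanishes, and the other terms give the differential of the
stated tensor product. Finally, the chains without a pivot give
$C(R)/C_d=C(R_{\subseteq M})$. \qed

\begin{Proposition}\label{acyclic}
Let $f$ be supermodular and let $R=\{U;\ f(U)>0\}$. If $R\ne\emptyset$, then
$C(R)$ is acyclic.
\end{Proposition}

\proof Choose $M$ with $f(M)$ maximal. Then $M\in R$, and for $U\in R$ we have
$$f(U\cap M)\ge f(U)+f(M)-f(U+M)\ge f(U)>0.$$
So $R_{\subseteq M}$ and all the sets $R_{\subseteq U\cap M}$ have a largest
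element. Thus every summand in Lemma \ref{sort} is acyclic. \qed

For $J\subseteq\{1,\dots,d\}$ let $T_J=T_J(V)$ be the set of subspaces whose
dimension lies in $J$.

\begin{Proposition}\label{steinberg}
The complex $C(T_J)$ has no cohomology outside degree $\#J$. If $d\notin J$, its
cohomology in that degree is the $G(k)$-module $v^G_{P(J)}$.
\end{Proposition}

\proof We prove the first assertion by induction on $d$. It is clear if
$J=\emptyset$. It also holds if $d\in J$, since then $T_J$ has a largest
element. Otherwise we apply Lemma \ref{sort} with a hyperplane $M$. The first
summand is $C(T_J(M))$. The summand indexed by a subspace $U$ of dimension
$i\in J$ is
$$C(T_{J'}(U\cap M))\otimes\Ql[-1]\otimes C(T_{J''}(V/U)),$$
where $\dim(U\cap M)=i-1$, $J'=\{j\in J;\ j<i\}$ and
$J''=\{j-i;\ j\in J,\ j>i\}$. By induction and the K\"unneth formula, every
summand has cohomology only in degree $\#J=\#J'+1+\#J''$. The same then holds
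for $C(T_J)$.

Now let $d\notin J$. As $G(k)$ is transitive on chains with given dimensions,
the complex ends with the map
$\bigoplus_{j\in J}i^G_{P(J\setminus\{j\})}\to i^G_{P(J)}$. On each summand this
is the inclusion, up to sign. Its cokernel is $v^G_{P(J)}$. \qed

\section{The fundamental complex}

Let $T$ be the set of all subspaces other than $0$ and $V$. For a chain $\sigma$
in $T$ put $Y_\sigma=\bigcap_{U\in\sigma}Y_U$; in particular $Y_\emptyset=X$.
For a locally closed $Z\subseteq X$ let $\mathbb Q_{\ell,Z}$ be the constant
sheaf on $Z$, extended by zero to $X$. Define
$$K^p=\bigoplus_{\#\sigma=p}\mathbb Q_{\ell,Y_\sigma},\qquad 0\le p\le d-1.$$
Formula (\ref{delta}), read with restriction maps, makes $K^\bullet$ a complex
of sheaves on $X$. It is defined over $k$, and it is $G(k)$-equivariant because
$\gamma Y_\sigma=Y_{\gamma\sigma}$ for $\gamma\in G(k)$.

\begin{Proposition}\label{resolution}
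The following sequences are exact:
\begin{gather*}
0\to\mathbb Q_{\ell,\Fl_g(\B')}\to K^0\to K^1\to\dots\to K^{d-1}\to0,\\
0\to\mathbb Q_{\ell,Y(\B')}\to K^1\to\dots\to K^{d-1}\to0.
\end{gather*}
\end{Proposition}

\proof For a point $x$ let $R_x=\{U;\ \deg_xU>t\}$. This is a subset of $T$,
since $0$ and $V$ have degree $0\le t$. The stalk of $K^\bullet$ at $x$ is
$C(R_x)$. If $x\in\Fl_g(\B')$, then $R_x$ is empty by (\ref{union}), and the
stalk is $\Ql$ in degree $0$. Otherwise the stalk is acyclic, by Lemma
\ref{degree}\,b) and Proposition \ref{acyclic} with $f=\deg_x-t$. This gives the
first sequence. The second follows, since
$K^0/\mathbb Q_{\ell,\Fl_g(\B')}=\mathbb Q_{\ell,Y(\B')}$. \qed

\section{The proof of Theorems \ref{open} and \ref{closed}}

For $w\in W^\mu$ let $x_w\in X$ be the flag with
$F_a=\langle e_i;\ (w\mu)_i\ge y_a\rangle$. We use the following standard facts.
\begin{itemize}
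\item[i)] The variety $X$ is the disjoint union of the orbits $X_w=Bx_w$,
$w\in W^\mu$, and $X_w\cong\mathbb A_k^{l(w)}$ (Bruhat decomposition,
\cite[II.13]{J}).
\item[ii)] One has $H^*_c(\mathbb A^m_k)=\Ql(-m)[-2m]$.
\item[iii)] A connected algebraic group acting on a variety acts trivially on
its cohomology with compact support (\cite[6.4, 6.5]{DL}). In particular $G(k)$
acts trivially on $H^*(X)$.
\end{itemize}

\begin{Lemma}\label{cells}
There is a decomposition $H^*(X)=\bigoplus_{w\in W^\mu}H_w$, with
$H_w\subseteq H^{2l(w)}(X)$ isomorphic to $\Ql(-l(w))$, which has the following
property. For every chain $\sigma$ in $T$, the restriction map
$H^*(X)\to H^*(Y_\sigma)$ is surjective, and its kernel is the sum of those
$H_w$ for which $\sigma$ is not a chain in $T_{\Delta_w}$.
\end{Lemma}

\proof Let $Z\subseteq X$ be closed and $B$-stable, and let $Z^m$ be the union
of its orbits of dimension $\le m$. The boundary of an orbit consists of orbits
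of smaller dimension. So $Z^m$ is closed, and the orbits of dimension $m$ in $Z$
are the connected components of $Z^m\setminus Z^{m-1}$. By ii) and induction on
$m$, the long exact sequences of the pairs $(Z^m,Z^{m-1})$ show that $Z$ has no
odd cohomology and that
$$H^{2m}(Z)\xrightarrow{\ \sim\ }H^{2m}(Z^m)\xleftarrow{\ \sim\ }
\bigoplus_{X_w\subseteq Z,\ l(w)=m}H_c^{2m}(X_w).$$
For $Z=X$ this defines the $H_w$. Both maps commute with restriction from $X$ to
$Z$, because $Z^m=Z\cap X^m$. Hence $H^*(X)\to H^*(Z)$ is surjective with kernel
$\bigoplus_{X_w\not\subseteq Z}H_w$.

Suppose that $\sigma=(V_i)_{i\in J}$. The function $x\mapsto\deg_xV_i$ is
$B$-invariant, and its value at $x_w$ is $(w\mu)_1+\dots+(w\mu)_i$. So
$Y_\sigma$ is the union of the $X_w$ with $J\subseteq\Delta_w$, and the
assertion follows by taking $Z=Y_\sigma$. Any other chain is a translate
$\gamma\sigma$ of such a chain, with $\gamma\in G(k)$. By iii), the restriction
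maps to $Y_\sigma$ and to $Y_{\gamma\sigma}$ differ only by the isomorphism
$\gamma^*:H^*(Y_{\gamma\sigma})\to H^*(Y_\sigma)$. So both are surjective, with
the same kernel. \qed

\noindent{\bf Proof of Theorem \ref{open}:} As $X$ is projective, the first
sequence of Proposition \ref{resolution} gives a spectral sequence of
finite-dimensional $G(k)\times\Gamma$-modules
$$E_1^{p,n}=\bigoplus_{\#\sigma=p}H^n(Y_\sigma)\ \Longrightarrow\
H_c^{p+n}(\Fl_g(\B')).$$
Restriction defines an equivariant map of complexes
$C(T)\otimes H^n(X)\to E_1^{\bullet,n}$. By Lemma \ref{cells} it is surjective,
and its kernel is the sum of the complexes
$\ker\big(C(T)\to C(T_{\Delta_w})\big)\otimes H_w$ with $2l(w)=n$. Thus the odd
rows vanish, and
\begin{equation}\label{row}
E_1^{\bullet,2m}\cong\bigoplus_{w\in W^\mu,\ l(w)=m}C(T_{\Delta_w})(-m).
\end{equation}
The geometric Frobenius acts on this row as the scalar $q^m$. Decompose the
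spectral sequence and its abutment into generalized eigenspaces of Frobenius.
This decomposition respects the action of $G(k)\times\Gamma$, and each summand
has a single row. Therefore
$$H_c^n(\Fl_g(\B'))\cong\bigoplus_mH^{n-2m}(E_1^{\bullet,2m})\cong
\bigoplus_{w\in W^\mu}H^{n-2l(w)}\big(C(T_{\Delta_w})\big)(-l(w)).$$
Proposition \ref{steinberg} now gives the theorem. \qed

\noindent{\bf Proof of Theorem \ref{closed}:} Use the second sequence of
Proposition \ref{resolution} instead of the first. The only change is that in
(\ref{row}) each complex $C=C(T_J)$, $J=\Delta_w$, is replaced by
$C^1\to\dots\to C^{\#J}$, with $C^1$ in degree $0$. This complex is zero if
$J=\emptyset$, and it is $i^G_{P(J)}$ if $\#J=1$. If $\#J>1$, then by
Proposition \ref{steinberg} its cohomology consists of $C^0=i^G_G$ in degree $0$
and $v^G_{P(J)}$ in degree $\#J-1$. \qed

\begin{Remark}{\rm The same proof applies to a larger family of open sets. Let
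$t_0,\dots,t_d$ be any concave sequence of non-negative reals. Since
$\dim(U+M)+\dim(U\cap M)=\dim U+\dim M$, concavity makes $U\mapsto-t_{\dim U}$
supermodular. So Proposition \ref{acyclic} applies to
$f(U)=\deg_xU-t_{\dim U}$. Replace $t$ by $t_{\dim U}$ in the definition of
$Y_U$, and by $t_i$ in the definition of $\Delta_w$. Then both theorems hold,
with no further change, for the open set
$\{x;\ \deg_xU\le t_{\dim U}\text{ for all }U\}$ and its complement. This open
set is the locus where the Harder--Narasimhan polygon lies on or below the given
concave polygon.}
\end{Remark}

\end{document}
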